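\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{\langle #1\rangle}

\title[Resonant corrections at a torus collision]{Resonant corrections to the power laws at a torus collision in the quasi-periodically forced quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a quasi-periodically forced quadratic map whose attracting curve $\psi^\beta$ collides with a repelling curve as $\beta\to1^-$. For Diophantine frequencies, Ohlson Timoudas stated that the distance between the curves is asymptotically linear in $1-\beta$, and that $\|\partial_\theta\psi^\beta\|$ is comparable to $(1-\beta)^{-1/2}$.

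We prove the first law with a quadratic error term, for a class of frequencies containing all Brjuno numbers. We show that the upper bound in the second law is false, and we determine the correction, which depends on the arithmetic of the frequency. For almost every frequency, and all but a discrete set of peak widths, the correction is at its largest a factor $|\log(1-\beta)|^{1+o(1)}$. The corrected law extends to derivatives of every order and to the width of the strip of analyticity.
\end{abstract}

\maketitle

\section{Introduction}

An attractor can be geometrically strange although none of its Lyapunov exponents is positive. Such \emph{strange non-chaotic attractors} (SNAs) were named in \cite{GOPY}, and rigorous examples can be found in \cite{Herman,Keller,Jaeger} and, more recently, \cite{MT}. They occur in quasi-periodically forced systems, often when a smooth attracting curve runs into a repelling one. This paper is about the rates at which the attracting curve degenerates in such a \emph{torus collision}.

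We consider the forced quadratic family
\begin{equation}\label{system}
\theta_{n+1}=\theta_n+\omega,\qquad x_{n+1}=c(\theta_n)\,x_n(1-x_n).
\end{equation}
The function $c$ stays near $\frac32$ except at two narrow peaks of height $\frac32+\frac52\beta$, about $\omega$ apart. For Diophantine $\omega$ and $\beta=1$, Bjerkl\"ov \cite{B1,B2} showed that the peaks can be placed so that \eqref{system} has an SNA.

Power laws for collisions of invariant bundles were found numerically in \cite{HL}, and proved for a class of cocycles in \cite{BS}. Ohlson Timoudas \cite{OT1} took up the corresponding problem for \eqref{system}. His main theorem says that there is a smooth attractor $\psi^\beta$ for $\beta<1$, that its distance to $x=0$ is asymptotically linear in $1-\beta$, and that
\begin{equation}\label{oldlaw}
C_1\le(1-\beta)^{1/2}\|\partial_\theta\psi^\beta\|\le C_2
\end{equation}
for positive constants $C_1,C_2$. He leaves the non-Diophantine case open. Related laws for Schr\"odinger cocycles were later obtained in \cite{OT2,FT}. We know of no later improvement for \eqref{system}.

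We first show that the attractor exists, and is analytic, for every irrational $\omega$. We then prove the linear law with error $O((1-\beta)^2)$, under a condition that allows even some exponentially Liouville frequencies.

Our main result concerns \eqref{oldlaw}. We improve its lower bound by an unbounded factor, so that \emph{its upper bound cannot hold}. The factor is a negative power of the distance from $T\omega$ to the integers, where $T\asymp|\log(1-\beta)|$ is the time needed by the lowest point of the curve to escape from the repeller. We also prove an upper bound of the same kind. For example, for almost every $\omega$ (and for the golden mean), and for all sufficiently narrow peaks outside a discrete set of widths,
\[
\limsup_{\beta\to1^-}\frac{\log\big((1-\beta)^{k/2}\|\partial_\theta^k\psi^\beta\|\big)}{\log|\log(1-\beta)|}=k
\qquad\text{for every }k\ge1 .
\]
The proofs use neither the results nor the multiscale induction of \cite{B1,OT1}.

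\section{Model and results}

Let $\omega$ be irrational, $\T=\mathbb R/\mathbb Z$ and $p(x)=x(1-x)$. The model of \cite{B1,OT1} is the map
\[
\Phi_{\alpha,\beta}(\theta,x)=(\theta+\omega,\;c_{\alpha,\beta}(\theta)p(x))
\]
of $\T\times[0,1]$, where $0\le\beta\le1$, $\lambda$ is large, and
\begin{gather*}
c(\theta)=c_{\alpha,\beta}(\theta)=\frac32+\frac52\cdot\frac{\beta}{1+\lambda g(\theta)^2},\\
g(\theta)=\cos2\pi(\theta-\alpha/2)-\cos\pi\alpha=-2\sin\pi\theta\,\sin\pi(\theta-\alpha).
\end{gather*}
The peaks are at $0$ and $\alpha$. We write $(\theta_n,x_n)=\Phi^n(\theta_0,x_0)$, $x_n=f^n_{\theta_0}(x_0)$, and
\[
\overline\gamma(\theta_0,x_0)=\limsup_{n\to\infty}\frac1n\log\Big|\frac{\partial x_n}{\partial x_0}\Big| .
\]
Throughout, $\eps=1-\beta$, $\|\cdot\|$ is the sup-norm on $\T$, and $\nn t$ is the distance from $t$ to $\mathbb Z$. The arithmetic of $\omega$ enters through
\[
b(\omega)=\limsup_{q\to\infty}\frac{\log(1/\nn{q\omega})}{q},\qquad
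\tau(\omega)=\limsup_{q\to\infty}\frac{\log(1/\nn{q\omega})}{\log q}\in[1,\infty].
\]
Thus $\omega$ is Diophantine when $\tau(\omega)<\infty$, and $\tau(\omega)=1$ for almost every $\omega$. All Brjuno numbers, in particular all Diophantine numbers, have $b(\omega)=0$.

For the attractor $\psi^\beta$ given by part i) below, let $\delta(\beta)=\min\psi^\beta$. Let $h(\beta)$ be the largest $h$ such that $\psi^\beta$ extends holomorphically to $|\operatorname{Im}\theta|<h$. We call $\alpha$ a \emph{collision parameter} if $\inf_{\beta<1}\delta(\beta)=0$, and we look for such parameters in
\[
\A=[\omega-\lambda^{-2/5},\,\omega].
\]
Deviations from the square root law are measured by
\[
\Gamma_k(\beta)=\sqrt\eps\,\|\partial^k_\theta\psi^\beta\|^{1/k}\quad(1\le k<\infty),\qquad
\Gamma_\infty(\beta)=\sqrt\eps/h(\beta).
\]
Finally, given a constant $\eps_0>0$, we define the \emph{recovery time} for $\eps\le\eps_0$ by
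\begin{equation}\label{defT}
T(\beta)=\max\{n\ge0:\eps P_n\le\eps_0\},\qquad P_n=\prod_{i=0}^{n-1}c_{\alpha,1}(\alpha+i\omega).
\end{equation}
As a function of $\log(1/\eps)$, it takes each value on an interval of length between $\log\frac32$ and $\log4$. In particular $T(\beta)\asymp\log(1/\eps)$ as $\beta\to1^-$.

\begin{mainthm}
Let $\omega$ be irrational. Part i) holds for all $\lambda\ge10^8$, and the other parts hold for all sufficiently large $\lambda$, depending on $\omega$.
\begin{enumerate}[i)]
\item For every $\alpha$ and every $0\le\beta<1$, there is a real-analytic function $\psi^\beta:\T\to(0,1)$ whose graph is invariant and attracts every point of $\T\times(0,1)$. At all these points, $\overline\gamma\le\log\frac23+8\lambda^{-1/4}<\frac12\log\frac35$.
\item If $b(\omega)<1/100$, then $\A$ contains exactly one collision parameter $\alpha_c$, and for this parameter
\[
\delta(\beta)=\tfrac58\,c_{\alpha_c,1}(\alpha_c+\omega)\,(1-\beta)+O\big((1-\beta)^2\big).
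\]
\item With no arithmetic assumption, every collision parameter in $\A$ satisfies
\[
\limsup_{\beta\to1^-}\;\delta(\beta)^{1/2}\,\|\partial_\theta\psi^\beta\|=\infty .
\]
\item Let $b(\omega)<1/100$ and $\alpha=\alpha_c$. There are $\eps_0>0$ and $\nu\in(0,1]$ such that, for $1\le k\le\infty$ and $\beta$ close to $1$,
\[
\Gamma_k(\beta)\ge C_k^{-1}\,\nn{T(\beta)\omega}^{-\nu}.
\]
If $\omega$ is Diophantine, then $\nu=1$ for all $\lambda$ outside a discrete set.
\item Let $b(\omega)=0$ and $\alpha=\alpha_c$. For $1\le k\le\infty$, $\eta>0$ and $\beta$ close to $1$,
\[
\Gamma_k(\beta)\le C_{k,\eta}\,R_\eta(T(\beta)),\qquad\text{where}\quad
R_\eta(T)=\sup_{q\ge1}\frac{e^{-|q-T|/800}}{\nn{q\omega}^{1+\eta}} .
\]
\end{enumerate}
The constants may depend on $\omega$ and $\lambda$.
\end{mainthm}

The five parts are Propositions \ref{existence}, \ref{distance}, \ref{soft}, \ref{lower} and \ref{upper}, together with Lemma \ref{simple}. The next statement shows how closely iv) and v) match.

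\begin{corr}\label{cor}
Let $b(\omega)<1/100$, let $\lambda$ be large, and let $\alpha=\alpha_c$ and $1\le k\le\infty$.
\begin{enumerate}[a)]
\item We have $\Gamma_k(\beta)=\eps^{o(1)}$ as $\beta\to1^-$ if and only if $b(\omega)=0$.
\item We have
\[
\nu\,\tau(\omega)\le\limsup_{\beta\to1^-}\frac{\log\Gamma_k(\beta)}{\log\log(1/\eps)}\le\tau(\omega).
\]
In particular, the upper limit equals $\tau(\omega)$ for all $\lambda$ outside a discrete set.
\item If $b(\omega)=0$, $\eta>0$ and $M$ is large, then the lower and upper densities of the set $\{t>0:\Gamma_k(1-e^{-t})>M\}$ lie between $C_k^{-1}M^{-1/\nu}$ and $C_{k,\eta}M^{-1+\eta}$.
\end{enumerate}
\end{corr}

\begin{remark}
In \cite{OT1}, $\omega$ is Diophantine, the curve is shown to be $C^\infty$ with $\overline\gamma\le\frac12\log\frac35$, and the error in the linear law is $o(1-\beta)$. The parameter used there is a collision parameter in $\A$, so it is our $\alpha_c$.
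\end{remark}

\begin{remark}
Parts ii) and iii) contradict the upper bound in \eqref{oldlaw}. The gap in \cite{OT1} is in the last proposition of Section 5 (we refer to the arXiv version). There the derivative at the end of a recovery is multiplied by a factor which is only bounded in terms of $4^{7K_m}$, where $K_m\to\infty$ as $\beta\to1^-$. This factor is not carried into the conclusion. By Corollary \ref{cor}c), \eqref{oldlaw} does hold outside a set of $\beta$ whose logarithmic density tends to $0$ as $C_2\to\infty$.
\end{remark}

\begin{remark}
Two questions remain. We do not decide whether collision parameters exist when $b(\omega)\ge1/100$, and we do not compute the upper limit in b) for the exceptional $\lambda$.
\end{remark}

Here is the mechanism. At the collision, $(\alpha,\frac12)\mapsto(\alpha+\omega,1)\mapsto(\alpha+2\omega,0)$. For $\beta<1$ the curve therefore looks like $\eps+s^2$ at $\alpha+2\omega+s$. After about $T$ iterations, this dip has become a spike of height of order one and width $\sqrt\eps$. This is the explanation of the exponent $-\frac12$ found in \cite{OT1}.

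Now suppose that $d=\nn{T\omega}$ is small. Then the spike sits almost on top of the peak at $\alpha$, and we show that its side crosses the level $x=\frac12$. The side is folded and sent to within $O(d^2)$ of the repeller. A second spike grows out of the first, and it is steeper by a factor $d^{-\nu}$.

Section \ref{prep} collects elementary estimates. Section \ref{excursions} bounds the expansion along orbits; of the five parts of the theorem, only v) needs it. The theorem and its corollary are proved in Section \ref{proofs}, and two technical proofs are left to the appendix.

\section{Preparatory lemmas}\label{prep}

This section describes single passages through the peaks, the escape from the repeller, and the frequency of close returns to $\alpha$. It also introduces the coordinate $1/x$, in which the fibre maps contract on all of $(0,\frac12]$.

Except in \eqref{recip} and Proposition \ref{existence}, we assume that $\alpha\in\A$ and that $\lambda$ is large. The letter $C$ and the symbols $O(\cdot)$, $\asymp$ refer to positive constants which may depend on $\omega,\lambda,\alpha$, but not on $\beta$ or on the orbit. By $o_\lambda(1)$ we mean a quantity which, for fixed $\omega$, tends to $0$ as $\lambda\to\infty$, uniformly in all other variables. Put
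\[
r=\lambda^{-1/7},\qquad J=[\alpha-r,\alpha+r].
\]
The intervals $J-\omega$, $J$ and $J+\omega$ are disjoint. A \emph{complete orbit} is an orbit $(\theta_j,x_j)_{j\in\mathbb Z}$, for some $\beta<1$, with $\inf x_j>0$.

\begin{lemma}\label{peaks}
Every complete orbit has the following properties.
\begin{enumerate}[a)]
\item If $\theta_j\notin J\cup(J+\omega)$, then $x_j\le\frac25$. If $\theta_j\in J$, then $x_j\le\frac{24}{25}$.
\item If $\theta_j\in J$ and $s=\nn{\theta_j-\alpha}$, then
\[
\max\big\{\tfrac58\eps+\beta s^2,\;s^2,\;(1-2x_j)^2\big\}\le1-x_{j+1}\le C\big(\eps+s^2+(1-2x_j)^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Outside $J\cup(J-\omega)$ we have $|g|\ge8\nn\theta\nn{\theta-\alpha}\ge4r^2$, so $c\le\frac85$. This gives the first claim in a), and the second follows from $4p(\frac25)=\frac{24}{25}$. For b), put $G=\lambda g(\theta_j)^2$, so that $4s^2\le G\le Cs^2$. Then use
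\[
1-x_{j+1}=\frac58\eps+\frac58\cdot\frac{\beta G}{1+G}+\frac{c(\theta_j)}4(1-2x_j)^2
\]
and $1-x_{j+1}\ge1-4p(x_j)=(1-2x_j)^2$.
\end{proof}

Since $\log c$ is Lipschitz in $(\theta,\beta)$, we also have
\begin{equation}\label{products}
\Big|\sum_{i=0}^{n-1}\log c(\theta+i\omega)-\log P_n\Big|\le Cn\big(\nn{\theta-\alpha}+\eps\big).
\end{equation}

In the coordinate $\log x$, every fibre map has derivative $m(x)=(1-2x)/(1-x)$. The next lemma is a version of the estimates in the appendix of \cite{OT1}.

\begin{lemma}\label{ascent}
If $0<x_i\le\frac16$ for $j\le i<n$, then $x_{i+1}\ge\frac54x_i$ for these $i$, and
\[
\frac16\le\prod_{i=j}^{n-1}m(x_i)\le\prod_{i=j}^{n-1}(1-x_i)=\frac{x_n}{x_j\prod_{i=j}^{n-1}c(\theta_i)}\le1 .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\frac32\cdot\frac56=\frac54$. It gives $\sum_{i=j}^{n-1} x_i\le\frac56$. On $[0,\frac16]$ we have $e^{-2x}\le m(x)\le1-x$, and $e^{-5/3}>\frac16$.
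\end{proof}

For $0<\rho\le\frac13$, let $V_\rho(t)=\log(1/\nn t)$ if $\nn t\le\rho$, and $V_\rho(t)=0$ otherwise. Here $V_\rho(0)=\infty$. We write $V=V_r$. The symbol $\sum'$ denotes a sum with one largest term omitted. It is the minimum of the sums with one term omitted, so it is nondecreasing in each term. Estimates like the following are standard for quasi-periodic operators (compare \cite{AJ}); a proof is given in the appendix.

\begin{lemma}\label{sums}
There are numbers $b_n$, depending only on $\omega$, with $\limsup b_n\le b(\omega)$ and
\[
\sideset{}{'}\sum_{0\le j\le n}V_\rho(t+j\omega)\le\big(32\rho\log(1/\rho)+b_n\big)n
\]
for all $t$, $\rho$ and $n\ge1$. If $\eta>b(\omega)$ and $\rho$ is small enough, depending on $\omega$ and $\eta$, then the left side is at most $\eta n$ for all $t$ and all $n\ge0$.
\end{lemma}

Put $y=1/x$ and $W(x)=\max\{1,x/(1-x)\}$. The relation $x_1=cp(x_0)$ becomes
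\[
y_1=\frac1c\Big(y_0+\frac1{1-x_0}\Big).
\]
Let also $\bar x_1=\bar cp(\bar x_0)$, where $x_0,\bar x_0\in(0,1)$ and $c,\bar c\ge\frac32$. Then
\[
y_1-\bar y_1=\frac1c\Big(1-\frac{x_0\bar x_0}{(1-x_0)(1-\bar x_0)}\Big)(y_0-\bar y_0)+\frac{\bar c-c}{c}\,\bar y_1,
\]
and therefore
\begin{equation}\label{recip}
|y_1-\bar y_1|\le\tfrac23W(x_0)W(\bar x_0)|y_0-\bar y_0|+\tfrac23\bar y_1|c-\bar c| .
\end{equation}

Consider a sequence $(x_j)_{j\le0}$ in $(0,1)$ with $\inf x_j>0$ and $x_{j+1}=c_jp(x_j)$, where $c_j\in[\frac32,4]$. We call it \emph{tame} if $\prod_{j=-n}^{-1}W(x_j)\le1.1^n$ for all $n\ge1$.

\begin{lemma}\label{comparison}
Any two tame sequences satisfy $|x_0-\bar x_0|\le5\sum_{n\ge1}0.9^n|c_{-n}-\bar c_{-n}|$.
\end{lemma}

\begin{proof}
We have $1/(1-\bar x_{-n})\le2W(\bar x_{-n})\le2\cdot1.1^n$. Since $\bar y_j$ is bounded, iterating its recursion gives
\[
\bar y_{-n}\le2\sum_{i\ge1}(2/3)^i\,1.1^{n+i}\le6\cdot1.1^n .
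\]
Now iterate \eqref{recip}. The remainder tends to zero, and we obtain
\[
|y_0-\bar y_0|\le4\sum_{n\ge1}\big(\tfrac23\cdot1.1^3\big)^{n-1}|c_{-n}-\bar c_{-n}| .
\]
Finally, $\frac23\cdot1.1^3<0.9$ and $|x_0-\bar x_0|\le|y_0-\bar y_0|$.
\end{proof}

We end with the shape of the peaks. Put
\[
\Lambda=2\pi|\sin\pi\omega|\sqrt\lambda,\qquad \hat c(u)=\frac32+\frac{5}{2(1+u^2)},\qquad u_0=\sqrt{7/3}.
\]
The equation $\frac29\hat c(u)=\frac12$ has exactly the two roots $\pm u_0$, and they are simple.

\begin{lemma}\label{scaling}
For $\alpha=\omega+a/\Lambda\in\A$ and $\theta=\alpha+u/\Lambda\in J$,
\[
c_{\alpha,1}(\theta-\omega)=\hat c(a+u)+o_\lambda(1),\qquad c_{\alpha,1}(\theta)=\hat c(u)+o_\lambda(1).
\]
On bounded sets of $(a,u)$, the first derivatives of the errors with respect to $a$, $u$ and $\log\lambda$ are also $o_\lambda(1)$.
\end{lemma}

\begin{proof}
We have $c_{\alpha,1}=\hat c(\sqrt\lambda g)$, with $\hat c$ even and $u\hat c'(u)$ bounded. Up to sign,
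\[
\sqrt\lambda\,g(\theta)=u\cdot\frac{\sin(\pi u/\Lambda)}{\pi u/\Lambda}\cdot\frac{\sin\pi(\omega+(a+u)/\Lambda)}{\sin\pi\omega}.
\]
The last two factors tend to $1$ uniformly, and their derivatives tend to $0$ on bounded sets. The same computation applies to $g(\theta-\omega)$.
\end{proof}

\section{Free times and excursions}\label{excursions}

We cut a complete orbit into contracting steps and excursions towards the repeller, in the spirit of the free and bound periods of \cite{BC}. We attach a multiplier to each piece and show that it controls complex perturbations of the angle. We then show that a product of multipliers is governed by its deepest excursion and by the deepest one after that.

\subsection{A single excursion}

Fix a complete orbit. A time $j$ is \emph{free} if $x_j\ge\frac1{100}$ and $\theta_j\notin J\cup(J+\omega)$. In that case $x_j\le\frac25$, and we denote the next free time by $j+\ell_j$. If moreover $\theta_j\in J-\omega$, we say that an \emph{excursion} starts at $j$, and we put
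\[
d_j=\sqrt{1-x_{j+2}},\qquad\mu_j=10^4/d_j,\qquad w_j=\log\mu_j .
\]
At the other free times $\ell_j=1$, and we put $\mu_j=e^{-1/400}$. We set $w_j=0$ whenever no excursion starts at $j$. By Lemma \ref{peaks}, an excursion satisfies
\begin{equation}\label{depth}
\nn{\theta_{j+1}-\alpha}\le d_j,\qquad|1-2x_{j+1}|\le d_j,\qquad\eps\le2d_j^2 .
\end{equation}

\begin{lemma}\label{length}
The set of free times is unbounded in both directions. If an excursion starts at $j$, then $x_{j+2}\ge\frac1{100}$, we have $x_i<\frac16$ for $j+3\le i<j+\ell_j$, and
\[
\ell_j\le\min\{9w_j,\,24/d_j\},\qquad w_j=\tfrac12\log P_{\ell_j}+O(1).
\]
\end{lemma}

\begin{proof}
Suppose that none of $i-2,i-1,i$ is free. At one of these times the angle is outside $J\cup(J+\omega)$, so that $x<\frac1{100}$. Hence $x_i<\frac{16}{100}$. By Lemma \ref{ascent} and $\inf x_i>0$, runs of non-free times have bounded length.

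For an excursion, $x_{j+1}\in[\frac1{100},\frac{24}{25}]$. So $x_{j+2}\ge\frac1{100}$ and $d_j^2/100\le x_{j+3}\le4d_j^2$. Lemma \ref{ascent} gives $(\frac54)^{\ell_j-3}d_j^2\le100$. Thus $\ell_j\le24+9\log(1/d_j)$, which implies both bounds on $\ell_j$. The same lemma gives
\[
1\asymp x_{j+\ell_j}\asymp d_j^2\prod_{i=j+3}^{j+\ell_j-1}c(\theta_i).
\]
The product is comparable to $P_{\ell_j}$ by \eqref{products}, \eqref{depth} and $\ell_jd_j\le24$.
\end{proof}

For small complex $s$, consider a perturbed orbit $\tilde x_{i+1}=c(\theta_i+s)p(\tilde x_i)$, and write $\tilde x_i=x_ie^{\zeta_i}$. The function $c$ is holomorphic near $\T$, and $c'(\alpha)=0$. So there is $C_0$, independent of $\beta$, such that for real $\theta$ and $C_0|s|\le Z\le1$,
\begin{equation}\label{complexc}
\Big|\log\frac{c(\theta+s)}{c(\theta)}\Big|\le\frac Z{400},\qquad|c(\theta+s)-c(\theta)|\le Z\big(\nn{\theta-\alpha}+Z\big).
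\end{equation}

\begin{lemma}\label{perturb}
Let $j$ be free. Suppose that $|\zeta_j|\le Z$, $C_0|s|\le Z$ and $\max\{1,\mu_j\}Z\le\frac1{20}$. Then the logarithms can be chosen so that $|\zeta_i|\le\mu_jZ$ for $j<i\le j+\ell_j$.
\end{lemma}

\begin{proof}
Let $x_i\le\frac25$ and $|\zeta|\le\frac1{20}$. Since $|m'|\le4$ on the disc $|x|\le\frac12$, we have
\[
|m(x_ie^\zeta)|\le m(x_i)+\tfrac25x_i\le1-x_i/2 .
\]
Now $m(x_ie^\zeta)$ is the derivative of $\zeta\mapsto\log p(x_ie^\zeta)$. Hence
\begin{equation}\label{onestep}
|\zeta_{i+1}|\le(1-x_i/2)|\zeta_i|+Z/400\qquad\text{if }x_i\le\tfrac25\text{ and }|\zeta_i|\le\tfrac1{20}.
\end{equation}
As $x_j\ge\frac1{100}$, this gives $|\zeta_{j+1}|\le e^{-1/400}Z$, which settles the case $\ell_j=1$.

For an excursion, write $d=d_j$, so that $Z\le d/(2\cdot10^5)$. We have $|\tilde x_{j+1}-x_{j+1}|\le2Z$. By \eqref{depth},
\[
|p(\tilde x_{j+1})-p(x_{j+1})|\le2Zd+4Z^2\le6Zd .
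\]
With \eqref{complexc}, this gives $|\tilde x_{j+2}-x_{j+2}|\le26Zd$. So the relative errors in $x_{j+2}$ and in $1-x_{j+2}=d^2$ are at most $2600Z/d$ and $26Z/d$. Consequently $|\zeta_{j+2}|,|\zeta_{j+3}|\le6000Z/d$. By \eqref{onestep}, the remaining steps add at most $\ell_jZ/400\le Z/d$.
\end{proof}

\subsection{Chains of excursions}

For free times $j\le n$, let $S(j,n)$ be the sum of $\log\mu_i$ over the free times $i\in[j,n)$. Let $w(j,n)=\max_{j\le i<n}w_i$, with $w(j,j)=0$.

\begin{prop}\label{chains}
Let $b(\omega)=0$, let $\lambda$ be large, and fix $\eps_0$ in \eqref{defT}. For every $\eta>0$ there is $C_\eta$ such that, along every complete orbit,
\begin{enumerate}[a)]
\item $S(j,n)\le(1+\eta)\,w(j,n)+C_\eta$;
\item $e^{S(j,n)}\le C_\eta\,\eps^{-1/2}R_\eta(T(\beta))$, provided that $\eps\le\eps_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\eta<1/100$. By \eqref{depth}, $w_i\le2V(\theta_{i+1}-\alpha)$ once $r\le10^{-4}$. So for large $\lambda$, Lemma \ref{sums} gives $\sum'_{j\le i\le n}w_i\le(n-j)/1600$ for all integers $j\le n$. Since excursions satisfy $\ell_i\le9w_i$, we also have
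\[
S(j,n)\le2\sum_{j\le i<n}w_i-\frac{n-j}{400}.
\]
It follows that
\begin{align}
S(j,n)&\le2w(j,n),\label{crude}\\
S(j,n)&\le-(n-j)/800\qquad\text{if }w_n\ge w(j,n).\label{before}
\end{align}

If no excursion starts in $[j,n)$, then $S(j,n)\le0$ and there is nothing to prove. Otherwise choose $t\in[j,n)$ with $w_t$ maximal, and write $\ell=\ell_t$ and $T=T(\beta)$. By \eqref{before},
\[
S(j,n)\le w_t+S(t+\ell,n).
\]
Lemma \ref{length} and \eqref{depth} give $P_\ell\le C/\eps\le CP_T$, so $\ell\le T+C$. For $\ell\le T$ we have $P_\ell\le(\frac23)^{T-\ell}P_T$. In both cases,
\begin{equation}\label{first}
w_t\le\tfrac12\log(1/\eps)-\tfrac15|T-\ell|+C .
\end{equation}
If no excursion starts in $[t+\ell,n)$, then $S(j,n)\le w_t$. Both claims follow, since $R_\eta\ge1$.

Otherwise choose $t+q\in[t+\ell,n)$ with $w_{t+q}$ maximal. By \eqref{before} again,
\begin{equation}\label{second}
S(j,n)\le w_t-\frac{q-\ell}{800}+S(t+q,n).
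\end{equation}
By \eqref{depth}, $\nn{q\omega}\le d_t+d_{t+q}\le2d_{t+q}$. Hence
\begin{equation}\label{resonance}
w(t+q,n)=w_{t+q}\le\log(1/\nn{q\omega})+C .
\end{equation}
Since $b(\omega)=0$, \eqref{crude} and \eqref{resonance} give $S(t+q,n)\le\eta q/9+C_\eta$. As $q\ge\ell$ and $\eta/9<1/800$, \eqref{second} yields
\[
S(j,n)\le w_t+\eta\ell/9+C_\eta\le(1+\eta)w_t+C_\eta .
\]
This proves a) for all pairs of free times. Now apply a) to $S(t+q,n)$ in \eqref{second}, and use \eqref{first} and \eqref{resonance}:
\[
S(j,n)\le\frac12\log\frac1\eps-\frac{|T-\ell|+(q-\ell)}{800}+(1+\eta)\log\frac1{\nn{q\omega}}+C_\eta .
\]
Since $|q-T|\le|T-\ell|+(q-\ell)$, this proves b).
\end{proof}

\section{Proof of the main theorem}\label{proofs}

We treat in turn the existence of the attractor, its distance to the repeller, and the lower and upper bounds on its derivatives. We often write $\psi$ and $\delta$ for $\psi^\beta$ and $\delta(\beta)$.

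\subsection{Existence and analyticity of the attractor}

In the coordinate $1/x$, the expansion is bounded by a function of the angle alone, whose logarithm has negative mean. So unique ergodicity can replace the Diophantine condition. The passage from uniform contraction to an invariant graph is standard; see \cite{Stark}.

\begin{prop}\label{existence}
Part i) of the Main Theorem holds. The attraction is uniform on compact subsets of $\T\times(0,1)$, and $\psi^\beta(\theta)$ is continuous in $(\theta,\beta)\in\T\times[0,1)$.
\end{prop}

\begin{proof}
Put $E_\beta=W(c_{\alpha,\beta}/4)$. This function is nondecreasing in $\beta$, and continuous on $\T$ for $\beta<1$. Since $x_{j+1}\le c(\theta_j)/4$, \eqref{recip} shows that two orbits over the same angles satisfy
\begin{equation}\label{contraction}
|x_{n+1}-\bar x_{n+1}|\le|y_1-\bar y_1|\prod_{j=0}^{n-1}\tfrac23E_\beta(\theta_j)^2 .
\end{equation}
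With $G=\lambda g^2$, we have $E_1=\max\{1,(8+3G)/(5G)\}\le\max\{1,4/G\}$. Moreover $G/4\ge16\lambda\nn\theta^2\nn{\theta-\alpha}^2$. Therefore
\[
\int_\T\log E_1\le2\int_\T\log^+\frac{1}{4\sqrt\lambda\,\nn\theta^2}\,d\theta=4\lambda^{-1/4}.
\]
Let $\log\frac23+8\lambda^{-1/4}<\gamma<0$, $\beta_0<1$ and $0<a\le(1-\beta_0)/3$. For $\beta\le\beta_0$, the set $\T\times[a,1-a]$ is mapped into itself. The Birkhoff averages of $\log E_{\beta_0}$ converge uniformly. So on this set \eqref{contraction} gives
\[
|x_n-\bar x_n|\le C_{a,\beta_0,\gamma}\,e^{\gamma n}|x_0-\bar x_0| .
\]
Hence $f^n_{\theta-n\omega}(\frac12)$ converges uniformly on $\T\times[0,\beta_0]$. The limit $\psi^\beta$ is continuous and invariant, and the claims about attraction and $\overline\gamma$ follow.

Fix $\beta$, and choose $n$ with $|\partial_xf^n_\theta(\psi(\theta))|\le\frac14$ for all $\theta$. By compactness there are $\rho,h>0$ such that, for real $\theta$ and complex $|s|<h$, the map $f^n_{\theta+s}$ sends the complex disc of radius $\rho$ about $\psi(\theta)$ into the one about $\psi(\theta+n\omega)$. The functions
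\[
s\mapsto f^{ln}_{\theta-ln\omega+s}\big(\psi(\theta-ln\omega)\big),\qquad l\ge1,
\]
are thus holomorphic and uniformly bounded on $|s|<h$. For real $s$ they converge to $\psi(\theta+s)$. By Vitali's theorem, $\psi$ is analytic.
\end{proof}

Orbits on the graph of $\psi$ are complete. From now on $x_j=\psi(\theta_j)$, and we put $D=\psi'/\psi$. Differentiating the invariance equation gives
\begin{equation}\label{logder}
D(\theta_{j+1})=(\log c)'(\theta_j)+m(x_j)D(\theta_j).
\end{equation}

\begin{lemma}\label{basic}
Let $0\le\beta<1$.
\begin{enumerate}[a)]
\item We have $1-\psi\ge\delta/4$. If $\psi(\theta^*+2\omega)=\delta<\frac1{100}$, then $\theta^*\in J$ and $1-\psi(\theta^*+\omega)\le2\delta$.
\item If $x_i\le\frac16$ for $j\le i<n$, then $|D(\theta_n)|\ge\frac16|D(\theta_j)|-C(n-j)$.
\item $\|D\|\le36\|\psi'\|+C\log(1/\delta)$.
\item If $\|\psi'\|$ is large enough, then $\Gamma_1\le C_k\Gamma_k$ and $\Gamma_k\le C_k\Gamma_\infty$ for $1\le k\le\infty$.
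\end{enumerate}
\end{lemma}

\begin{proof}
a) The first claim follows from $\delta\le x_2\le4(1-x_1)$. If $x_2=\delta$, then $x_2\le x_1$, which forces $x_1\ge\frac13$. Thus $\delta\ge\frac12(1-x_1)$. In particular $x_1>\frac{24}{25}$, so $\theta_0\in J$ by Lemma \ref{peaks}.

b) Iterate \eqref{logder} and use Lemma \ref{ascent}.

c) Let $n\ge0$ be the first time with $x_n>\frac16$. Then $n\le C\log(1/\delta)$ and $|D(\theta_n)|\le6\|\psi'\|$. Now apply b).

d) For finite $k$, the first bound follows from the Landau--Kolmogorov inequality $\|\psi'\|\le C_k\|\psi\|^{1-1/k}\|\psi^{(k)}\|^{1/k}$. Choose $h_0$, independent of $\beta$, such that $c$ is holomorphic with $|c|\ge1$ on $|\operatorname{Im}\theta|<h_0$. On a horizontal line with $|\operatorname{Im}\theta|<\min\{h(\beta),h_0\}$, the invariance equation shows that $M=\max|\psi|$ satisfies $M\ge M(M-1)$. So $M\le2$, and Cauchy's estimate gives
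\[
\|\psi^{(k)}\|\le2\,k!\,\min\{h(\beta),h_0\}^{-k}.
\]
If $\|\psi'\|>2/h_0$, the minimum is $h(\beta)$, and the remaining bounds follow.
\end{proof}

If $\alpha$ is a collision parameter, then by a) and Lemma \ref{peaks}, along any sequence of $\beta$ with $\delta\to0$ we have
\begin{equation}\label{limit}
\beta\to1,\qquad\nn{\theta^*-\alpha}\le\sqrt{2\delta},\qquad\psi(\theta^*)\to\tfrac12 .
\end{equation}

\subsection{The collision parameter and the distance to the repeller}

If $\theta$ is very close to $\alpha$, then the term omitted in Lemma \ref{sums} can be taken to be the present one. The past of $\theta$ is then tame, and $\psi(\theta-\omega)$ hardly depends on the parameters. This reduces the collision to a single equation for $\alpha$.

In this subsection $b(\omega)<1/100$. We call $(\theta,\alpha,\beta,\lambda)$, or just $\theta$, \emph{tame} if $\theta\in J$ and the sequence $(\psi(\theta-\omega+j\omega))_{j\le0}$ is tame.

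\begin{lemma}\label{tame}
If $\theta\in J$ and $\nn{\theta-\alpha}^3\le\delta/100$, then $\theta$ is tame.
\end{lemma}

\begin{proof}
Let $\theta_0=\theta$. For $t<0$, put $v_t=\frac13\log(W(x_t)W(x_{t+1}))$ if $\theta_t\in J$, and $v_t=0$ otherwise. In the first case, Lemmas \ref{peaks} and \ref{basic}a) give
\[
W(x_t)W(x_{t+1})\le\frac{24}{1-x_{t+1}}\le\min\Big\{\frac{24}{\nn{\theta_t-\alpha}^2},\frac{96}\delta\Big\}.
\]
So $v_t\le V(\theta_t-\alpha)$, and also $v_t\le v_0:=V(\theta_0-\alpha)$. Lemma \ref{sums} yields
\begin{equation}\label{tamesum}
\sum_{t=-l}^{-1}v_t\le\frac l{100}\qquad\text{for all }l\ge1 .
\end{equation}
Since $W(x_j)=1$ unless $\theta_j\in J\cup(J+\omega)$, we conclude that for $n\ge1$
\[
\sum_{j=-n-1}^{-2}\log W(x_j)\le\frac{3(n+2)}{100}\le n\log1.1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lipschitz}
For tame quadruples, $\xi=\psi(\theta-\omega)$ equals $\frac13+o_\lambda(1)$. For two tame quadruples with $\lambda\le\bar\lambda\le2\lambda$,
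\[
|\xi-\bar\xi|\le o_\lambda(1)\Big(\sqrt\lambda\,|\theta-\bar\theta|+\sqrt\lambda\,|\alpha-\bar\alpha|+|\beta-\bar\beta|+\log(\bar\lambda/\lambda)\Big).
\]
\end{lemma}

\begin{proof}
The quantities $c-\frac32$, $\lambda^{-1/2}\partial_\theta c$, $\lambda^{-1/2}\partial_\alpha c$, $\partial_\beta c$ and $\lambda\partial_\lambda c$ are bounded in absolute value by an absolute constant times $(1+\lambda g^2)^{-1}$. For fixed $n\ge1$, and $\theta,\alpha$ within $2r$ of $\omega$,
\[
|g(\theta-(n+1)\omega)|\to2|\sin\pi n\omega\,\sin\pi(n+1)\omega|\neq0\qquad\text{as }\lambda\to\infty .
\]
The second claim now follows from Lemma \ref{comparison}, the mean value theorem and dominated convergence. For the first, compare with the constant tame sequence $\bar x_j=\frac13$, $\bar c_j=\frac32$.
\end{proof}

\begin{prop}\label{distance}
Part ii) of the Main Theorem holds. Moreover $\Lambda(\alpha_c-\omega)=-u_0+o_\lambda(1)$, and for $\alpha=\alpha_c$ we have $\psi^\beta(\alpha_c)=\frac12+O(\eps)$.
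\end{prop}

\begin{proof}
The point $\theta=\alpha$ is always tame, and $\psi(\alpha)=c(\alpha-\omega)p(\xi)$. By Lemma \ref{lipschitz}, the limit $\chi=\lim_{\beta\to1^-}\psi^\beta(\alpha)$ exists, and $\psi^\beta(\alpha)=\chi+O(\eps)$. Write $\alpha=\omega+a/\Lambda$, so that $a\le0$. Lemmas \ref{scaling} and \ref{lipschitz} give
\begin{equation}\label{chi}
\chi=\tfrac29\hat c(a)+o_\lambda(1),
\end{equation}
where, for bounded $a$, the error has Lipschitz constant $o_\lambda(1)$ in $(a,\log\lambda)$. So $\chi=\frac12$ for exactly one $\alpha_c\in\A$, and there $a=-u_0+o_\lambda(1)$.

Let $\alpha$ be a collision parameter. The points $\theta^*$ in \eqref{limit} are eventually tame, by Lemma \ref{tame}. Lemma \ref{lipschitz} then gives $\psi(\theta^*)-\psi(\alpha)\to0$. Hence $\chi=\frac12$ and $\alpha=\alpha_c$.

Conversely, let $\alpha=\alpha_c$ and $c_*=c_{\alpha,1}(\alpha+\omega)$. Then $1-\psi(\alpha+\omega)=\frac58\eps+O(\eps^2)$, so
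\[
\delta\le\psi(\alpha+2\omega)=\tfrac58c_*\eps+O(\eps^2).
\]
Let $\theta^*$ be as in Lemma \ref{basic}a), and $s=\nn{\theta^*-\alpha}=O(\sqrt\eps)$. For small $\eps$, Lemma \ref{peaks}b) gives
\[
\delta\ge(c_*-Cs-C\eps)\big(\tfrac58\eps+\beta s^2\big)\ge\tfrac58c_*\eps+s^2-Cs\eps-C\eps^2\ge\tfrac58c_*\eps-C\eps^2 .\qedhere
\]
\end{proof}

We also need the shape of the curve next to its highest point.

\begin{lemma}\label{flank}
Let $\alpha=\alpha_c$. There is $C_1$ such that, for $\beta$ close to $1$ and $0\le s\le\eps^{2/5}$,
\[
1-\psi(\alpha+\omega+s)\le C_1(\eps+s^2),\qquad-\psi'(\alpha+\omega+s)\ge s/C_1-C_1\eps .
\]
\end{lemma}

\begin{proof}
Since $\delta\asymp\eps$, all the points $\theta=\alpha+s$ are tame. Lemma \ref{lipschitz} gives $\psi'(\theta-\omega)=o_\lambda(1)\Lambda$. By Lemma \ref{scaling}, for $\beta$ close enough to $1$,
\[
\psi'(\theta)=\Lambda\big(\tfrac29\hat c'(-u_0)+o_\lambda(1)\big)>0 .
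\]
Thus $-C\eps\le\psi(\theta)-\frac12\le C(\eps+s)$. The first bound follows from Lemma \ref{peaks}b). The second follows from $-c'(\alpha+s)\ge s/C$ and
\[
-\psi'(\theta+\omega)=-c'(\theta)p(\psi(\theta))+c(\theta)\big(2\psi(\theta)-1\big)\psi'(\theta).\qedhere
\]
\end{proof}

\subsection{Growth of the derivatives: lower bounds}

We first find a point $z$ near the repeller which is mapped to $(\alpha,\frac12)$ when $\beta=1$. The side of a growing spike has to pass through the level $z$. If it does so at nearly the right angle, it is carried almost to $(\alpha,\frac12)$, and a second spike is created.

Until Proposition \ref{lower}, $\omega$ is any irrational number and $\alpha\in\A$ is any collision parameter.

\begin{lemma}\label{lowest}
There is a unique sequence $z_j\in(0,\frac12]$, $j\ge0$, with $z_0=\frac12$ and
\[
z_{j-1}=c_{\alpha,1}(\alpha-j\omega)\,p(z_j)\qquad(j\ge1).
\]
It tends to $0$. Every solution $x_j^*\in[0,1]$ of the same recursion with $x_0^*=\frac12$ satisfies $z_j\le\min\{x_j^*,1-x_j^*\}$.
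\end{lemma}

\begin{proof}
By \eqref{limit}, a subsequential limit of the sequences $(\psi(\theta^*-j\omega))_{j\ge0}$ is a solution $(x_j^*)$. Take any solution, and suppose that $0<z_{j-1}\le x^*_{j-1}$. The fibre map over $\alpha-j\omega$ sends $[0,\min\{x_j^*,1-x_j^*\}]$ increasingly onto $[0,x^*_{j-1}]$. This gives $z_j$ and the stated inequality. Uniqueness holds because $p$ is injective on $[0,\frac12]$.

As $\omega$ is irrational, $c_{\alpha,1}(\alpha-i\omega)>3$ for some $i\ge1$. Then $p(z_i)<\frac16$, so $z_i<\frac14$. Whenever $z_{j-1}<\frac14$, we again have $p(z_j)<\frac16$, hence $z_j<\frac14$ and $z_{j-1}\ge\frac98z_j$. So $z_j\to0$.
\end{proof}

Fix $N$ with $z:=z_N<\frac16$, and let $F$ be the polynomial $f^N_{\alpha-N\omega}$ for $\beta=1$. It maps $[0,z]$ increasingly onto $[0,\frac12]$. We define $1/\nu$ to be the order of the zero of $F-\frac12$ at $z$. Then
\begin{equation}\label{order}
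\tfrac12-F(z-t)\asymp t^{1/\nu},\qquad F'(z-t)\asymp t^{1/\nu-1}\qquad\text{for small }t>0 .
\end{equation}
By the chain rule, $\nu=1$ unless $z_j=\frac12$ for some $j\ge1$.

For a large integer $q$, put
\[
\sigma=P_q^{-1/2}\in\big[2^{-q},(2/3)^{q/2}\big],\qquad d=\nn{q\omega}+\sigma,\qquad K=2^{N+4}.
\]
We regard $x_i=\psi(\theta+i\omega)$ as a function of $\theta=\theta_0$, and denote its derivative by $x_i'$.

\begin{lemma}\label{sweep}
Let $q$ be large, and suppose that $1-\psi(\theta^*+\omega)\le z\sigma^2/16$. Then there is an interval $U\subset[\theta^*,\alpha+K\sigma]\subset[\alpha-\sigma,\alpha+K\sigma]$ on which $x_2,\dots,x_{q-N}\le z$, and on which $x_{q-N}$ takes every value in $[z/2,z]$. On $U$,
\begin{equation}\label{transport}
\begin{gathered}
x_q=F(x_{q-N})+O(d),\qquad x_q'=\big(F'(x_{q-N})+O(d)\big)x_{q-N}'+O(1),\\
1-x_{q+1}=O\big(d^2+(1-2x_q)^2\big).
\end{gathered}
\end{equation}
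\end{lemma}

\begin{proof}
By Lemma \ref{peaks}, $\nn{\theta^*-\alpha}\le\sigma$ and $\eps\le\sigma^2$. So by \eqref{products}, the product $\prod_{i=0}^{q-1}c(\theta_i)$ lies between $P_q/2$ and $2P_q$ for $\theta\in[\theta^*,\alpha+K\sigma]$. At $\theta^*$ we have $x_2\le z\sigma^2/4$, and hence $x_i\le2P_qx_2\le z/2$ for $2\le i\le q-N$.

Let $U=[\theta^*,\theta^{**}]$ be the largest such subinterval of $[\theta^*,\alpha+K\sigma]$ on which $x_2,\dots,x_{q-N}\le z$. On $U$ we have $x_1\neq\frac12$, since $x_2<\frac38$. By connectedness $x_1>\frac12$, so $x_2\ge\frac34(1-x_1)\ge\frac34\nn{\theta-\alpha}^2$. Lemma \ref{ascent} now gives
\[
1>x_{q-N}\ge\tfrac16\,x_2\cdot4^{-N-2}\,P_q/2\ge\frac{\nn{\theta-\alpha}^2}{K^2\sigma^2}.
\]
Thus $\theta^{**}<\alpha+K\sigma$. By maximality, one of $x_2,\dots,x_{q-N}$ equals $z$ at $\theta^{**}$. These numbers increase with the index, so it is $x_{q-N}$. The intermediate value theorem gives the first claim.

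On $U$, the angle $\theta_{q-N}$ is within $O(d)$ of $\alpha-N\omega$, and $\eps\le d^2$. Since $N$ is fixed, the first line of \eqref{transport} follows from the smoothness of $f^N_\theta(x)$ in $(\theta,\beta,x)$. The second follows from $1-c(\theta_q)/4=O(d^2)$.
\end{proof}

\begin{prop}\label{soft}
Part iii) of the Main Theorem holds.
\end{prop}

\begin{proof}
Let $q\to\infty$ along a sequence with $\nn{q\omega}\to0$, so that $d\to0$. The function $\delta$ is continuous, with $\delta(0)=\frac13$ and infimum $0$. So we can choose $\beta$ with $\delta(\beta)=z\sigma^2/32$, and then $\beta\to1$ by \eqref{limit}. By Lemma \ref{basic}a), Lemma \ref{sweep} applies.

At a point of $U$ where $x_{q-N}=z$, \eqref{transport} gives $x_{q+2}\le4(1-x_{q+1})\le Cd^2$. At a point where $x_{q-N}=z/2$, we have $x_q\to F(z/2)\in(0,\frac12)$, so $x_{q+2}\ge1/C$. Since $|U|\le C\sigma$, the mean value theorem applied to $\log x_{q+2}$ gives $\sigma\|D\|\ge C^{-1}\log(1/d)$ for small $d$. As $\sigma\log(1/\delta)\to0$, Lemma \ref{basic}c) shows that $\sigma\|\psi'\|\to\infty$. Finally, $\sigma\asymp\sqrt\delta$.
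\end{proof}

To obtain a power of $d$, we use Lemma \ref{flank} to bound the slope of the first spike from below at every relevant point.

\begin{prop}\label{lower}
The inequality in part iv) of the Main Theorem holds, with $\nu$ as in \eqref{order} and $\eps_0=z/(32C_1)$.
\end{prop}

\begin{proof}
Let $q=T(\beta)$, so that $\eps_0\sigma^2/4<\eps\le\eps_0\sigma^2$. For $\beta$ close to $1$ we have $K\sigma\le\eps^{2/5}$. We also have $d\le2\nn{q\omega}$, because $b(\omega)<\frac12\log\frac32$. By Lemma \ref{flank}, we may apply Lemma \ref{sweep} with $\theta^*=\alpha$.

Consider any $\theta=\alpha+s\in U$ with $x_{q-N}\ge z/2$. Then
\[
z/2\le2P_qx_2\le8P_qC_1(\eps+s^2)\le z/4+8C_1s^2/\sigma^2 ,
\]
so $s\asymp\sigma$. Lemma \ref{flank} gives $|x_1'|\ge\sigma/C$ and $1-x_1\le C\sigma^2$. By \eqref{logder}, $|D(\theta_2)|\ge1/(C\sigma)$. Since $q\sigma\to0$, Lemma \ref{basic}b) yields
\begin{equation}\label{slope}
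|x_{q-N}'|\ge\frac1{C\sigma}.
\end{equation}

We claim that $\|D\|\ge d^{-\nu}/(C\sigma)$. If $d$ exceeds a small fixed constant, this follows from the bound on $D(\theta_2)$. Otherwise choose $\theta\in U$ with $x_{q-N}=z-(Bd)^\nu$, where $B$ is a constant. By \eqref{order} and \eqref{transport}, we can fix $B$ so large that, for small $d$,
\[
d\le\tfrac12-x_q\le Cd,\qquad1-x_{q+1}\le Cd^2 .
\]
By \eqref{order}, \eqref{transport} and \eqref{slope}, $|x_q'|\ge d^{1-\nu}/(C\sigma)$. Here the term $O(1)$ has been absorbed, which is possible because $d^{1-\nu}/\sigma\ge d^{-\nu}$ is large. Since $c'(\theta_q)=O(d)$, we get in the same way
\[
|x_{q+1}'|=\big|c'(\theta_q)p(x_q)+c(\theta_q)(1-2x_q)x_q'\big|\ge\frac{d^{2-\nu}}{C\sigma}.
\]
Finally, $|m(x_{q+1})|\ge1/(Cd^2)$. So \eqref{logder} gives $|D(\theta_{q+2})|\ge d^{-\nu}/(C\sigma)$, as claimed.

By Lemma \ref{basic}c), $\|\psi'\|\ge C^{-1}\eps^{-1/2}\nn{q\omega}^{-\nu}$. This is the case $k=1$, and Lemma \ref{basic}d) gives the others.
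\end{proof}

\subsection{Growth of the derivatives: upper bounds}

We now use Section \ref{excursions} to continue $\psi$ to a complex strip. This bounds all the derivatives at once.

\begin{prop}\label{upper}
Part v) of the Main Theorem holds.
\end{prop}

\begin{proof}
Let $S^*\ge0$ be the supremum of $S(j,n)$ over all orbits on the graph of $\psi$ and all free times $j\le n$. Put $h=e^{-S^*}/(20C_0)$. Fix such an orbit, a free time $j_0<0$, and a complex $s$ with $|s|<h$. Start the perturbed orbit at $\tilde x_{j_0}=x_{j_0}$. For free $n\ge j_0$, put
\[
Z_n=C_0h\,\max\big\{e^{S(j,n)}:j_0\le j\le n,\ j\text{ free}\big\}.
\]
Then $C_0h\le Z_n\le\frac1{20}$ and $Z_{n+\ell_n}=\max\{C_0h,\mu_nZ_n\}$. By Lemma \ref{perturb} and induction, $|\zeta_n|\le Z_n$ at all free times $n\ge j_0$, and $|\zeta_i|\le\frac1{20}$ for all $i\ge j_0$.

So $\tilde x_0$ is a holomorphic function of $s$ on $|s|<h$, bounded by $2$. For real $s$ it tends to $\psi(\theta_0+s)$ as $j_0\to-\infty$, by Proposition \ref{existence}. Since $\theta_0$ is arbitrary, Vitali's theorem gives $h(\beta)\ge h$. Proposition \ref{chains}b) now gives the bound for $k=\infty$. Since $\|\psi'\|\to\infty$ by Proposition \ref{lower}, Lemma \ref{basic}d) gives the others.
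\end{proof}

\begin{remark}
Let $b(\omega)=0$ and $\alpha\in\A\setminus\{\alpha_c\}$. Then $d_j^2\ge\delta/4$ is bounded below, so $S^*$ is bounded uniformly in $\beta$ by Proposition \ref{chains}a). The proof above and Montel's theorem give an analytic invariant curve in $\T\times(0,1)$ for $\beta=1$. By \eqref{contraction} and Birkhoff's theorem, it attracts $(\theta,x)$ for almost every $\theta$ and all $x\in(0,1)$. Within $\A$, this confirms the expectation in \cite{OT1} that no SNA appears at $\beta=1$ when $\alpha\neq\alpha_c$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Recall that $T=T(\beta)\asymp\log(1/\eps)$ takes every large integer value.

a) If $b(\omega)=0$, then $R_\eta(T)=e^{o(T)}$, and iv) and v) give $\Gamma_k=\eps^{o(1)}$. If $b(\omega)>0$, then iv) gives $\Gamma_k\ge e^{\nu b(\omega)T/2}$ for infinitely many $T$.

b) The lower bound follows from iv). If $\tau(\omega)<\tau<\infty$, then $1/\nn{q\omega}\le Cq^\tau$. Since $q\le T(1+|q-T|)$, we get $R_\eta(T)\le CT^{\tau(1+\eta)}$, and v) gives the upper bound.

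c) By the observation after \eqref{defT}, it suffices to estimate densities of integers $T$. By iv), $\Gamma_k>M$ whenever $\nn{T\omega}<(C_kM)^{-1/\nu}$. Equidistribution gives the lower bound.

For the upper bound, let $\eta<1$ and $\rho=(C_{k,\eta}/M)^{1/(1+\eta)}\le\frac13$. If $\Gamma_k>M$, then by v) there is $q$ with $\nn{q\omega}<\rho$ and $|q-T|\le1600V_\rho(q\omega)$. If $T\le n$ and $n$ is large, then $q\le2n$, because $b(\omega)=0$. By Lemma \ref{sums} with $t=0$, the number of such $T\le n$ is at most
\[
3201\sum_{q=1}^{2n}V_\rho(q\omega)\le Cn\rho\log(1/\rho)+o(n).
\]
Since $\rho\log(1/\rho)=O(M^{-1+\eta})$, we are done.
\end{proof}

\appendix
\section{Two technical lemmas}

\begin{proof}[Proof of Lemma \ref{sums}]
Let $q\le n<q^+$ be consecutive continued fraction denominators of $\omega$. We use the classical facts that $\nn{j\omega}>1/(2q)$ for $0<j<q$, and $\nn{j\omega}\ge\nn{q\omega}$ for $0<j<q^+$.

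Split $\{0,\dots,n\}$ into $\lfloor n/q\rfloor+1\le2n/q$ blocks of at most $q$ consecutive integers. From each block, remove the index for which $t+j\omega$ is nearest to $0$. Among the remaining points of the block, the $i$-th on either side of $0$ is at distance at least $i/(4q)$ from $0$. These points therefore contribute at most
\[
2\sum_{1\le i\le4q\rho}\log\frac{4q}i\le8q\int_0^\rho\log\frac1s\,ds\le16q\rho\log\frac1\rho
\]
per block. Of the removed points, we omit the one nearest to $0$. There are at most $n/q$ others, and they are at distance at least $\nn{q\omega}/2$ from $0$. This proves the first claim, with $b_n=q^{-1}\log(2/\nn{q\omega})$.

For small $\rho$, the second claim follows for all $n$ larger than some $n_0(\omega,\eta)$. For $n\le n_0$ and small $\rho$, at most one term of the sum is nonzero.
\end{proof}

\begin{lemma}\label{simple}
Let $\omega$ be Diophantine and $\alpha=\alpha_c(\lambda)$. Among the sufficiently large $\lambda$, every bounded interval contains only finitely many with $\nu<1$.
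\end{lemma}

\begin{proof}
\emph{Reduction to an early return.} Suppose that $\nu<1$, so that $z_j=\frac12$ for some $j\ge1$. The proof of Lemma \ref{lowest} shows that $c_{\alpha,1}(\alpha-l\omega)\le3$ for $1\le l\le j$. But $c_{\alpha,1}>3$ within distance $1/(8\sqrt\lambda)$ of $\alpha$. So Dirichlet's theorem gives $j\le8\sqrt\lambda$.

Apply the last claim of Lemma \ref{lowest} to subsequential limits of $(\psi^\beta(\alpha-l\omega))_{l\ge0}$. It shows that $\psi^\beta(\alpha-j\omega)\to\frac12$ as $\beta\to1^-$. By Lemma \ref{peaks}, there is $i\in\{0,1\}$ such that $n=j+i$ satisfies $\theta:=\alpha-n\omega\in J$. Note that $n\le\lambda$. Write $\theta=\alpha+s$ with $|s|\le r$, and put $u=\Lambda s$. The number $s\neq0$ depends only on $n$, and
\begin{equation}\label{exceptional}
\lim_{\beta\to1^-}\psi^\beta(\theta+i\omega)=\tfrac12 .
\end{equation}

\emph{The point $\theta_0=\theta$ is tame for every $\beta$.} Choose $\kappa,\tau>0$ with $\nn{q\omega}\ge\kappa q^{-\tau}$ for all $q\ge1$. If $t<0$ and $\theta_t\in J$, then $\nn{t\omega}\le2r$, so $|t|\ge(\kappa/2r)^{1/\tau}$. For large $\lambda$ it follows that
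\[
V(\theta_t-\alpha)\le\log\big((\lambda+|t|)^\tau/\kappa\big)\le|t|/200 .
\]
Together with Lemma \ref{sums} for $\eta=1/200$, this gives \eqref{tamesum}, and hence tameness.

\emph{The limiting equation.} By Lemmas \ref{scaling} and \ref{lipschitz} and Proposition \ref{distance}, the left side of \eqref{exceptional} is $X_i(u)+o_\lambda(1)$, where
\[
X_0(u)=\tfrac29\hat c(u-u_0),\qquad X_1(u)=\hat c(u)\,p(X_0(u)).
\]
Both functions tend to $\frac13$ as $|u|\to\infty$. The roots of $X_0=\frac12$ are $0$ and $2u_0$, and they are simple. When $i=0$, the bound $c_{\alpha,1}(\theta)\le3$ keeps $u$ away from $0$.

Next, $X_1(0)=1$. The product rule shows that $X_1'>0$ on $(-\infty,0)$ and $X_1'<0$ on $(0,u_0]$. On $[u_0,2]$ we have $\hat c\le\frac94$ and $X_0\ge\frac79$, so $X_1<\frac12$. For $u>2$ we have $\hat c<2$, so again $X_1<\frac12$. Thus $X_1=\frac12$ has two roots, both simple and nonzero. In either case, $u=u_*+o_\lambda(1)$ for a simple nonzero root $u_*$ of $X_i=\frac12$.

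\emph{Each triple $(n,i,u_*)$ occurs at most once.} Suppose that it occurs for both $\lambda$ and $\bar\lambda\ge\lambda$. Since $\bar\lambda/\lambda=(\bar u/u)^2$, we have $\bar\lambda\le2\lambda$, and $\log(\bar\lambda/\lambda)$ is at most an absolute constant times $|u-\bar u|$. Put $a=\Lambda(\alpha_c(\lambda)-\omega)$, and define $\bar a$ likewise. Subtracting the two instances of \eqref{chi}, in which $\chi=\frac12$, gives $|a-\bar a|\le o_\lambda(1)|u-\bar u|$.

Consequently $\sqrt\lambda\,|\theta-\bar\theta|=\sqrt\lambda\,|\alpha-\bar\alpha|$ is at most $|u-\bar u|$ times a constant depending only on $\omega$. Now subtract the two instances of \eqref{exceptional}. Lemmas \ref{scaling} and \ref{lipschitz} give
\[
|X_i(u)-X_i(\bar u)|\le o_\lambda(1)|u-\bar u| .
\]
Since $X_i'(u_*)\neq0$, we get $u=\bar u$, and so $\lambda=\bar\lambda$. As $n\le\lambda$, the lemma follows.
\end{proof}

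\begin{thebibliography}{GOPY84}

\bibitem[AJ09]{AJ} A.~Avila and S.~Jitomirskaya, \emph{The Ten Martini Problem}, Ann. of Math. 170 (2009), 303--342.

\bibitem[BC85]{BC} M.~Benedicks and L.~Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. 122 (1985), 1--25.

\bibitem[Bje09]{B1} K.~Bjerkl\"ov, \emph{SNA's in the quasi-periodic quadratic family}, Comm. Math. Phys. 286 (2009), 137--161.

\bibitem[Bje12]{B2} K.~Bjerkl\"ov, \emph{Attractors in the quasi-periodically perturbed quadratic family}, Nonlinearity 25 (2012), 1537--1545.

\bibitem[BS08]{BS} K.~Bjerkl\"ov and M.~Saprykina, \emph{Universal asymptotics in hyperbolicity breakdown}, Nonlinearity 21 (2008), 557--586.

\bibitem[FOT18]{FT} J.-L.~Figueras and T.~Ohlson Timoudas, \emph{Sharp $\frac12$-H\"older continuity of the Lyapunov exponent at the bottom of the spectrum for a class of Schr\"odinger cocycles}, arXiv:1809.05420.

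\bibitem[GOPY84]{GOPY} C.~Grebogi, E.~Ott, S.~Pelikan and J.~A.~Yorke, \emph{Strange attractors that are not chaotic}, Physica D 13 (1984), 261--268.

\bibitem[HdlL06]{HL} \`A.~Haro and R.~de la Llave, \emph{Manifolds on the verge of a hyperbolicity breakdown}, Chaos 16 (2006), 013120.

\bibitem[Her83]{Herman} M.~Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58 (1983), 453--502.

\bibitem[Jag09]{Jaeger} T.~J\"ager, \emph{The creation of strange non-chaotic attractors in non-smooth saddle-node bifurcations}, Mem. Amer. Math. Soc. 201 (2009).

\bibitem[Kel96]{Keller} G.~Keller, \emph{A note on strange nonchaotic attractors}, Fund. Math. 151 (1996), 139--148.

\bibitem[MVT25]{MT} R.~Martinez-Vergara and J.~C.~Tatjer, \emph{Nonsmooth bifurcations in families of one-dimensional piecewise-linear quasiperiodically forced maps}, arXiv:2512.04234.

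\bibitem[OT17]{OT1} T.~Ohlson Timoudas, \emph{Power law asymptotics in the creation of strange attractors in the quasi-periodically forced quadratic family}, Nonlinearity 30 (2017); arXiv:1503.05822.

\bibitem[OT18]{OT2} T.~Ohlson Timoudas, \emph{Asymptotic laws for a class of quasi-periodic Schr\"odinger cocycles at the lowest energy of the spectrum}, arXiv:1809.05418.

\bibitem[Sta99]{Stark} J.~Stark, \emph{Regularity of invariant graphs for forced systems}, Ergodic Theory Dynam. Systems 19 (1999), 155--199.

\end{thebibliography}

\end{document}
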